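# Energy–dissipation convergence is equivalent to Mosco convergence: cosh limits with many wells in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dissipation functionals of the entropic gradient structures of reversible Markov processes Γ-converge if and only if their Dirichlet forms converge in the sense of Mosco. As applications we obtain the cosh gradient structure for Kramers' limit in any dimension with any number of wells, and for fast networks with any number of terminals. We prove the lower bound for state-dependent tilts and full Γ-convergence for all continuous potential tilts.

## 1. Introduction

### Known results

Peletier and Schlichting [PS] derive gradient structures with cosh dissipation as limits in the sense of the energy–dissipation principle (EDP). They prove two limit theorems.

- Their Theorem 4.9 treats Kramers' high-activation-energy limit with a **one-dimensional** reaction coordinate and **two wells**, coupled to spatial diffusion and a tilt. It extends [AMPSV, LMPR].
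- Their Theorem 7.5 reduces a fast network with **two terminals** to a single edge.

Both are lower bounds without recovery sequences. Recovery sequences for the untilted symmetric double well are in [AMPSV].

For several wells in higher dimensions, convergence of solutions is known [ET, ST]. So is Γ-convergence of the Donsker–Varadhan functional [LLM], which corresponds to the dissipation of constant curves.

Mielke [Mi] gives a saddle-point theory of cell problems, and Frenzel and Mielke [FM] prove EDP convergence for one-dimensional membranes, including nonlinear diffusions. Heinze, Peletier and Schlichting [HPS] study the entropic gradient structure of the Dirichlet-to-Neumann evolution through multidimensional cell problems. I have not had access to the text of [HPS] and claim no priority for cell formulas of that kind.

Mosco convergence is one ingredient in the finite-volume limit of [FMP]. Kraaij [Kr] derives path-space Γ-convergence from convergence of viscosity solutions of Hamilton–Jacobi equations.

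### What is new

To my knowledge, the following results are new.

1. **Theorem 1** gives a necessary and sufficient condition for EDP convergence. It covers all conservative regular symmetric Dirichlet forms on a compact space, with no assumption of curvature, ellipticity or spectral gap.
2. **Theorem 2** removes the restrictions on dimension, wells and terminals from both theorems of [PS], for the same tilts. It allows shallow intermediate wells, and for potential tilts it adds the matching upper bound.

I do not construct recovery sequences for state-dependent tilts.

The proofs use the factorisation $u=fg$ from Schrödinger's problem (see [Lé]) and a two-function version of the Picone inequality behind the Donsker–Varadhan formula. The test functions at saddles follow [BEGK].

## 2. Results

Fix a compact metric space $X$, a time $T>0$ and an integer $d\ge0$. Put
$$\mathsf C^*(\xi)=4\cosh(\xi/2)-4,\qquad \mathsf C(r|a)=\sup_\xi\{r\xi-a\,\mathsf C^*(\xi)\}.$$

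### 2.1 The dissipation functional of a Dirichlet form

A *system* is a triple $(\pi,\mathcal E,\nabla)$. Here $\pi\neq0$ is a finite measure on $X$. The form $\mathcal E$ is a regular symmetric Dirichlet form on $L^2(\operatorname{supp}\pi,\pi)$, with domain $\mathcal D\ni1$ and $\mathcal E(1)=0$.

We write $L$ for the generator, $P_t=e^{tL}$, $G_\lambda=\lambda(\lambda-L)^{-1}$ and $\mathcal D_b=\mathcal D\cap L^\infty$. Elements of $\mathcal D$ are taken quasi-continuous.

By the Beurling–Deny formula [FOT, §§3.2, 4.5],
$$\mathcal E(f)=\int d\Gamma(f)+\tfrac12\iint (f(y)-f(x))^2\,k(dx,dy).$$
The local energy measure $\Gamma$ obeys the chain rule for $C^1$ functions of several variables with bounded derivatives. The jump measure $k$ is symmetric. Neither $\Gamma$ nor the marginals of $k$ charge sets of zero capacity.

The map $\nabla:\mathcal D\to L^2(\pi;\mathbb R^d)$ is linear, obeys the same chain rule, and satisfies $\Gamma'(f):=\Gamma(f)-|\nabla f|^2\pi\ge0$. It serves to track $d$ components $J$ of the flux. One may always take $d=0$ and ignore $\nabla$, $\Xi$ and $J$.

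For $\sqrt u\in\mathcal D$, $\xi\in\mathcal D_b$ and $\Xi\in L^\infty(\pi;\mathbb R^d)$, the dual dissipation potential is
$$\mathcal R^*(u;\xi,\Xi)=\tfrac12\!\int\! u|\nabla\xi+\Xi|^2d\pi+\tfrac12\!\int\! u\,d\Gamma'(\xi)+\tfrac12\!\iint\!\sqrt{u(x)u(y)}\,\mathsf C^*(\xi(y)-\xi(x))\,k(dx,dy).$$
This is the Wasserstein structure for the diffusion and the cosh structure for the jumps. The energy is $\operatorname{Ent}(u)=\int u\log u\,d\pi$, and formally $\mathcal R^*(u;-\log u,0)=2\mathcal E(\sqrt u)$.

For integrable $u\ge0$, $\sigma$ and $J$, the integrand "$\mathcal R+\mathcal R^*$" is therefore
$$\mathcal L(u,\sigma,J)=2\mathcal E(\sqrt u)+\sup_{\xi,\Xi}\Big\{\int(\sigma\xi+J\cdot\Xi)\,d\pi-\mathcal R^*(u;\xi,\Xi)\Big\},\tag{1}$$
with $\mathcal L=\infty$ if $\sqrt u\notin\mathcal D$.

A *curve* $(u,J)$ consists of a measurable family $(u_t)_{t\in[0,T]}$ of probability densities in $L^1(\pi)$ and a field $J\in L^1(dt\otimes\pi;\mathbb R^d)$. Its dissipation is
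$$\mathfrak D(u,J)=\sup\sum_{I=[s,t]}\mathcal L\Big(\int_Iu,\ u_t-u_s,\ \int_IJ\Big).\tag{2}$$
The supremum runs over finite partitions of $[0,T]$, and $\int_I$ denotes integration in time. Formula (2) gives meaning to $\int_0^T\mathcal L(u,\partial_tu,J)\,dt$. Section 6 shows that in the applications it equals the flux functional of [PS], minimised over the untracked fluxes.

### 2.2 The equivalence

Consider systems indexed by $n$ and a limit system, with $\pi_n\to\pi$ narrowly.

Write $f_n\rightharpoonup f$ if $f_n\pi_n\to f\pi$ narrowly and $f_n$ is uniformly integrable, meaning $\lim_{M\to\infty}\sup_n\int_{|f_n|>M}|f_n|\,d\pi_n=0$. Write $f_n\to f$ (strong convergence) if moreover the $L^2$ norms are finite and converge to that of $f$.

*Mosco convergence* $\mathcal E_n\to\mathcal E$ means:

- $\liminf\mathcal E_n(f_n)\ge\mathcal E(f)$ whenever $f_n\rightharpoonup f$ with bounded $L^2$ norms;
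- every $f\in\mathcal D$ admits $f_n\to f$ with $\mathcal E_n(f_n)\to\mathcal E(f)$.

To track fluxes we need two compatibility conditions, which are void for $d=0$.

- **(G1)** If $f_n\to f$ and $\mathcal E_n(f_n)\to\mathcal E(f)<\infty$, then $\nabla_nf_n\to\nabla f$.
- **(G2)** There is a linear space $\mathcal Z\subset C(X;\mathbb R^d)$ separating the points of $L^1(\pi;\mathbb R^d)$. Each $\Xi\in\mathcal Z$ has a function $\operatorname{div}\Xi\in C(X)$ such that $\int\Xi\cdot\nabla_nf\,d\pi_n=-\int f\operatorname{div}\Xi\,d\pi_n$ for all $n$ and $f\in\mathcal D_n$, and likewise in the limit system.

Curves $(u^n,J^n)$ *converge* to $(u,J)$ if $\sup_{n,t}\operatorname{Ent}_n(u^n_t)<\infty$, if $u_t^n\pi_n\to u_t\pi$ narrowly for every $t$, and if $J^n\,dt\otimes\pi_n\to J\,dt\otimes\pi$ narrowly.

**Theorem 1.** *Suppose that $\mathcal E_n\to\mathcal E$ in the sense of Mosco and that (G1) and (G2) hold.*

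*(i) If $\operatorname{Ent}_n(u^n_0)+\mathfrak D_n(u^n,J^n)$ is bounded, then a subsequence converges, with $u^n_t\pi_n\to u_t\pi$ uniformly in $t$.*

*(ii) Along every convergent sequence or subsequence, $\liminf\mathfrak D_n(u^n,J^n)\ge\mathfrak D(u,J)$.*

*(iii) Every curve with $\operatorname{Ent}(u_0)+\mathfrak D(u,J)<\infty$ is a limit of curves with $\mathfrak D_n(u^n,J^n)\to\mathfrak D(u,J)$ and $\operatorname{Ent}_n(u^n_t)\to\operatorname{Ent}(u_t)$ for $t=0,T$.*

*Conversely, let $d=0$ and $\pi_n\to\pi$. If (ii) and (iii) hold for one $T>0$, then $\mathcal E_n\to\mathcal E$ in the sense of Mosco.*

### 2.3 Systems with explicit fluxes

A *box system* is supported on $Q\times\Sigma$. Here $\Sigma$ is a finite ordered set and $Q$ is a closed box with points $z=(x,y)$, $x\in\mathbb R^d$. Either variable may be absent. We take $\pi=p_i(z)\,dz$, $\nabla=\nabla_x$, $\mathcal D=H^1(Q)^\Sigma$ and
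$$\mathcal E(f)=\sum_i\int\big(|\nabla_xf_i|^2+\tau|\nabla_yf_i|^2\big)p_i\,dz+\sum_{i<l}\int k_{il}(f_l-f_i)^2dz,$$
with $\tau>0$ and continuous $p_i>0$, $k_{il}\ge0$.

For an integrable flux $j=(j^x,j^y,r)$ put
$$\ell(u,j)=\sum_i\int\frac{|j_i^x|^2+\tau^{-1}|j_i^y|^2}{2u_ip_i}\,dz+\sum_{i<l}\int\mathsf C\big(r_{il}\,\big|\,k_{il}\sqrt{u_iu_l}\big)dz+2\mathcal E(\sqrt u),$$
$$\langle j,d\xi\rangle=\sum_i\int(j_i^x,j_i^y)\cdot\nabla_z\xi_i\,dz+\sum_{i<l}\int r_{il}(\xi_l-\xi_i)\,dz.$$

Write $(\rho,j)\in\mathrm{CE}$ if the $\rho_t\ll\pi$ are probability measures, $j$ is integrable in time and space, and $\int\xi\,d(\rho_t-\rho_s)=\int_s^t\langle j,d\xi\rangle$ for all $s<t$ and $\xi\in C^1$.

### 2.4 Kramers' limit and fast networks

Let $\Omega\subset\mathbb R^d$ be a closed box (a point if $d=0$). Let $X=\Omega\times Y$ and $\pi_\varepsilon=dx\otimes\mu_\varepsilon$, with $\varepsilon\to0$ along a sequence. For $F\in C(X)$ define
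$$\pi_\varepsilon^F=e^{-F}\pi_\varepsilon,\qquad \mathcal E^F_\varepsilon(f)=\int|\nabla_xf|^2d\pi^F_\varepsilon+\int_\Omega q_\varepsilon^{F(x,\cdot)}(f(x,\cdot))\,dx.\tag{3}$$
We consider two choices of $(Y,\mu_\varepsilon,q_\varepsilon)$. Each determines a finite network $V$ with conductances $c_{il}^F$ and a set of terminals $S\subset V$.

**(K) Kramers' limit.** Let $Y\subset\mathbb R^m$ be a closed box, let $H\in C^2(Y)$ with $\min H=0$, and let $h>0$. Assume the following.

- The set $S$ of global minima consists of nondegenerate interior points.
- The set $\{H<h\}$ has finitely many components $Y_i$, $i\in V$, and $\{H\le h\}=\bigcup_i\overline{Y_i}$. Each component contains at most one point of $S$, so we regard $S$ as a subset of $V$.
- Each point $s$ lying in two of the $\overline{Y_i}$ is an interior nondegenerate critical point whose Hessian has exactly one negative eigenvalue $-\lambda_s$.

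These saddles form a compact discrete set, so there are finitely many. Components containing no global minimum are the shallow wells. Put
$$\mu_\varepsilon=Z_\varepsilon^{-1}e^{-H/\varepsilon}dy,\qquad q^F_\varepsilon(f)=\tau_\varepsilon\int|\nabla_yf|^2e^{-F}d\mu_\varepsilon,$$
where $Z_\varepsilon$ normalises $\mu_\varepsilon$. By Laplace's method, $\mu_\varepsilon\to\mu_0=\sum_{i\in S}\gamma_i\delta_i$ with $\gamma_i\propto(\det D^2H(i))^{-1/2}$.

With $\mathsf g_\varepsilon=\int_{\mathbb R}e^{-t^2/2\varepsilon}dt$, choose the time scale so that $\tau_\varepsilon Z_\varepsilon^{-1}e^{-h/\varepsilon}\mathsf g_\varepsilon^{m-2}\to\theta\in(0,\infty)$. Set
$$c^F_{il}=\theta\sum_{s\in\overline{Y_i}\cap\overline{Y_l}}\frac{\lambda_s\,e^{-F(s)}}{\sqrt{|\det D^2H(s)|}}.$$

**(N) Networks.** Let $Y=V$ be finite. Let positive probability weights $\mu_\varepsilon$ converge to $\mu_0=\sum_{i\in S}\gamma_i\delta_i$ with $\gamma_i>0$, and let symmetric weights $k^\varepsilon_{il}\ge0$ converge to $k^0_{il}$. Put
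$$q_\varepsilon^F(f)=\sum_{i<l}k_{il}^\varepsilon e^{-(F_i+F_l)/2}(f_l-f_i)^2,\qquad c_{il}^F=k^0_{il}e^{-(F_i+F_l)/2}.$$

**The limit.** In both cases let $\mathcal N^F(g)=\sum_{i<l}c^F_{il}(g_l-g_i)^2$ on $\mathbb R^V$. Its Kron reduction to $S$ is
$$q_0^F(f)=\min\{\mathcal N^F(g):g|_S=f\}=\sum_{i<l\text{ in }S}\hat c^F_{il}(f_l-f_i)^2.$$
This defines (3) for $\varepsilon=0$.

For every $\varepsilon\ge0$, (3) is a box system; call its integrand $\ell_\varepsilon^F$. For $\varepsilon=0$ it has $Q=\Omega$, $\Sigma=S$, $p_i=\gamma_ie^{-F(\cdot,i)}$ and $k_{il}(x)=\hat c_{il}^{F(x,\cdot)}$. Thus $\ell_0^F$ is the cosh dissipation of a reaction–diffusion system.

A *tilt* is a family of maps $F_\varepsilon:\mathcal P(X)\to C(X)$, $\varepsilon\ge0$, continuous in total variation, such that $F_\varepsilon(\rho_\varepsilon)\to F_0(\rho)$ uniformly whenever $\rho_\varepsilon\to\rho$ narrowly. This includes the derivatives $\mathrm D\mathcal F_\varepsilon$ in [PS, Assumption 4.7]. A *potential tilt* is one with $F_\varepsilon(\rho)\equiv F$.

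For $(\rho,j)\in\mathrm{CE}$ set
$$\mathbb D_\varepsilon(\rho,j)=\int_0^T\ell_\varepsilon^{F_t}(w_t,j_t)\,dt,\qquad F_t=F_\varepsilon(\rho_t),\quad w_t=e^{F_t}\frac{d\rho_t}{d\pi_\varepsilon}.$$

**Theorem 2.** *Assume (K) or (N).*

*(a) Take any tilt. Let $(\rho^\varepsilon,j^\varepsilon)\in\mathrm{CE}$ have bounded $\mathbb D_\varepsilon$, and entropy relative to $\pi_\varepsilon$ bounded uniformly in $\varepsilon$ and $t$. Along a subsequence, $\rho^\varepsilon_t\to\rho_t$ narrowly, uniformly in $t$, and $j^{\varepsilon,x}\to j^x$ narrowly. For every such subsequence there is $r$ such that $(\rho,(j^x,r))\in\mathrm{CE}$ for the limit system and*
$$\liminf\mathbb D_\varepsilon(\rho^\varepsilon,j^\varepsilon)\ge\mathbb D_0(\rho,(j^x,r)).$$

*(b) For a potential tilt, the entropy bound in (a) is needed only at $t=0$. Moreover, let $(\rho,(j^x,r))\in\mathrm{CE}$ have finite initial entropy and finite $\mathbb D_0$. Then there are $(\rho^\varepsilon,j^\varepsilon)\in\mathrm{CE}$ converging to $(\rho,j^x)$ as in (a), with convergence of the entropies at $t=0,T$, such that*
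$$\mathbb D_\varepsilon(\rho^\varepsilon,j^\varepsilon)\to\min\{\mathbb D_0(\rho,(j^x,r')):(\rho,(j^x,r'))\in\mathrm{CE}\}.$$

The entropy bound in (a) is part of the definition of EDP convergence in [PS]. If $|S|=2$, the continuity equation determines $r$. Up to normalising constants, Theorem 4.9 of [PS] is part (a) for (K) with $m=1$ and $|V|=|S|=2$. Theorem 7.5 is part (a) for (N) with $d=0$ and $|S|=2$.

As a new example, join three deep wells to one shallow well through saddles with tilted conductances $c_1,c_2,c_3$. Then $\hat c_{12}=c_1c_2/(c_1+c_2+c_3)$. The dissipation of the reaction $1\leftrightarrow2$ depends on the tilt at the third saddle, but not on the tilt inside the shallow well.

### 2.5 Standard facts

We have $f_n\to f$ if and only if, for every $\eta>0$, some $\phi\in C(X)$ satisfies $\|f-\phi\|_2<\eta$ and $\limsup\|f_n-\phi\|_2<\eta$. This has three consequences.

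- Strong convergence is preserved by Lipschitz functions, and by multiplication with uniformly bounded, strongly convergent sequences.
- Every bounded $f$ is a strong limit of functions with the same bounds.
- If $\sigma_n\rightharpoonup\sigma$ and $f_n\to f$, and one of the two sequences is uniformly bounded, then $\int\sigma_nf_n\,d\pi_n\to\int\sigma f\,d\pi$.

Uniformly integrable sequences have weakly convergent subsequences. Entropy bounds imply uniform integrability. For probability densities,
$$\operatorname{Ent}(u)=\sup_\phi\Big\{\int\phi u\,d\pi-\log\int e^\phi d\pi\Big\},\tag{4}$$
where $\phi$ ranges over either bounded or continuous functions. In particular, entropy is lower semicontinuous along $u_n\pi_n\to u\pi$.

By [KS, Theorem 2.4], Mosco convergence holds if and only if $P_t^nf_n\to P_tf$ for all $t>0$ and all $f_n\to f$. It implies $\Phi(-L_n)f_n\to\Phi(-L)f$ for $\Phi\in C_0([0,\infty))$. Hence $P^n_tf_n$ and $G_\lambda^nf_n$ converge strongly together with their energies. Mosco convergence and (G1) pass to subsequences.

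## 3. The static lower bound

**Lemma 3.** *Let $f,g\in\mathcal D_b$ have positive lower bounds, let $\xi=\log(f/g)$, and let $0\le v\in\mathcal D_b$. Then*
$$\mathcal R^*(v^2;\xi,0)-2\mathcal E(v)\le-\mathcal E(f,v^2/f)-\mathcal E(g,v^2/g),$$
*with equality if $v^2=fg$.*

*Proof.* Put $\zeta=\log(fg)$, $p=f(y)/f(x)$ and $q=g(y)/g(x)$. Apply the chain rule to the local part and expand the jump part. The right side minus the left side equals
$$2\int\Big[d\Gamma(v)-v\,d\Gamma(v,\zeta)+\tfrac14v^2d\Gamma(\zeta)\Big]+\tfrac12\iint(p+q)\Big(v(x)-\frac{v(y)}{\sqrt{pq}}\Big)^2k(dx,dy).$$
Both terms are nonnegative, and both vanish if $v=e^{\zeta/2}$. ∎

Call $(f,g,\Xi)$ *admissible* if $f,g$ are as in Lemma 3 and lie in the domain of $L$, and $\Xi$ is bounded. Put
$$W=\frac{Lf+\Xi\cdot\nabla f}{f}+\frac{Lg-\Xi\cdot\nabla g}{g}+\frac{|\Xi|^2}2.$$
Lemma 3 gives
$$\mathcal R^*(v^2;\xi,\Xi)-2\mathcal E(v)\le\int v^2W\,d\pi,\quad\text{with equality if }v^2=fg.\tag{5}$$

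Unbounded densities require a logarithmic cutoff. For $\delta\in(0,1)$ choose a nonincreasing $C^1$ function $\chi_\delta$ that equals $1$ on $[0,1/\delta]$, vanishes beyond some $M_\delta$, and satisfies $|s\chi_\delta'(s)|\le\delta$.

**Lemma 4.** *Let $(f,g,\Xi)$ be admissible with $|\xi|\le K$. Let $v=\sqrt u\in\mathcal D$ and $\hat u=\min(u,M_\delta^2)+\delta$. Then*
$$\mathcal L(u,\sigma,J)\ge\int\chi_\delta(v)(\sigma\xi+J\cdot\Xi)\,d\pi-(1+\delta)\int\hat uW\,d\pi-C_K\delta\,\mathcal E(v),\tag{6}$$
*where $C_K$ depends only on $K$. If $W$ is bounded, then*
$$\mathcal L(u,\sigma,J)\ge\int(\sigma\xi+J\cdot\Xi-uW)\,d\pi.\tag{7}$$

*Proof.* Write $\chi=\chi_\delta(v)$. We claim that
$$\mathcal R^*(u;\chi\xi,\chi\Xi)\le(1+\delta)\mathcal R^*(\hat u;\xi,\Xi)+C_K\delta\,\mathcal E(v).\tag{8}$$
The chain rule and $u\chi^2\le\hat u$ give
$$u\,d\Gamma'(\chi\xi)\le(1+\delta)\hat u\,d\Gamma'(\xi)+(1+\delta^{-1})K^2\delta^2\,d\Gamma'(v).$$
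The term containing $\nabla$ is estimated in the same way.

For the jump term, assume by symmetry that $0<v(x)\le v(y)$. Write $(\chi\xi)(y)-(\chi\xi)(x)=a+b$, where
$$a=\chi(y)(\xi(y)-\xi(x)),\qquad b=(\chi(y)-\chi(x))\xi(x).$$
Since $\sqrt{\mathsf C^*}$ is locally Lipschitz, $\mathsf C^*(a+b)\le(1+\delta)\mathsf C^*(a)+C_K\delta^{-1}b^2$. Since $a=0$ unless $v(y)\le M_\delta$,
$$v(x)v(y)\mathsf C^*(a)\le\sqrt{\hat u(x)\hat u(y)}\,\mathsf C^*(\xi(y)-\xi(x)).$$
Since the geometric mean is at most the logarithmic mean,
$$v(x)v(y)b^2\le K^2\delta^2v(x)v(y)\log^2\frac{v(y)}{v(x)}\le K^2\delta^2(v(y)-v(x))^2.$$
This proves (8).

Test (1) with $(\chi\xi,\chi\Xi)$ and use (8). Then apply (5) to $\sqrt{\hat u}$, noting that $\mathcal E(\sqrt{\hat u})\le\mathcal E(v)$. This gives (6). Letting $\delta\to0$ gives (7). ∎

**Proposition 5.** *Assume Mosco convergence and (G1). If $u_n\rightharpoonup u$, $\sigma_n\rightharpoonup\sigma$ and $J_n\rightharpoonup J$, then*
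$$\liminf\mathcal L_n(u_n,\sigma_n,J_n)\ge\mathcal L(u,\sigma,J).$$

*Proof.* We may assume that the left side is a finite limit $\mathcal L_*$. Then $\mathcal E_n(\sqrt{u_n})$ is bounded. Fix $\xi\in\mathcal D_b$ and $\Xi$, both bounded by $K$.

*Truncation.* Fix $\delta$. The functions $\hat u_n$ are uniformly bounded and have bounded energy. Along a subsequence, $\hat u_n\rightharpoonup\bar u\in\mathcal D_b$, with $\delta\le\bar u\le u+\delta$. By uniform integrability,
$$\omega(\delta)=\sup_n\int_{u_n>\delta^{-2}}(u_n+|\sigma_n|+|J_n|)\,d\pi_n$$
tends to $0$ with $\delta$. Moreover $\|u+\delta-\bar u\|_1\le\omega(\delta)$.

*Test functions.* Put $f=\sqrt{\bar u}\,e^{\xi/2}$ and $g=\sqrt{\bar u}\,e^{-\xi/2}$. Choose $a_n\to\sqrt{\bar u}$, $\zeta_n\to\xi$ and $\Xi_n\to\Xi$ with the same bounds as their limits. Set
$$f_n=G_\lambda^n(a_ne^{\zeta_n/2}),\qquad g_n=G_\lambda^n(a_ne^{-\zeta_n/2}).$$
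The triples $(f_n,g_n,\Xi_n)$ are admissible, and positivity of $G^n_\lambda$ gives $|\log(f_n/g_n)|\le K$.

We have $f_n\to f^\lambda:=G_\lambda f$. Also $L_nf_n=\lambda(f_n-a_ne^{\zeta_n/2})\to Lf^\lambda$, and $\nabla_nf_n\to\nabla f^\lambda$ by (G1). The same holds for $g_n$. Hence $W_n\to W^\lambda$, the function belonging to $(f^\lambda,g^\lambda,\Xi)$. By (6),
$$\mathcal L_*\ge\int\Big(\sigma\log\frac{f^\lambda}{g^\lambda}+J\cdot\Xi\Big)d\pi-(1+\delta)\int\bar uW^\lambda d\pi-K\omega(\delta)-C\delta,$$
with $C$ independent of $\lambda$ and $\delta$.

*The limit $\lambda\to\infty$.* Now $f^\lambda\to f$ in the form norm, and $\bar u/f^\lambda\to\bar u/f$ weakly in $\mathcal D$. Therefore
$$\int\bar u\,\frac{Lf^\lambda}{f^\lambda}\,d\pi=-\mathcal E(f^\lambda,\bar u/f^\lambda)\to-\mathcal E(f,\bar u/f),$$
and likewise for $g$. Since $\bar u=fg$, the equality case of Lemma 3 yields
$$\mathcal L_*\ge\int(\sigma\xi+J\cdot\Xi)\,d\pi+(1+\delta)\big[2\mathcal E(\sqrt{\bar u})-\mathcal R^*(\bar u;\xi,\Xi)\big]-K\omega(\delta)-C\delta.\tag{9}$$

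*The limit $\delta\to0$.* We have $\sqrt{\bar u}\to v:=\sqrt u$ in $L^2$, so $\liminf\mathcal E(\sqrt{\bar u})\ge\mathcal E(v)$. Taking $(\xi,\Xi)=0$ in (9) shows that $v\in\mathcal D$.

Now suppose $\mathcal R^*(u;\xi,\Xi)<\infty$. Then $\mathcal R^*(u+1;\xi,\Xi)<\infty$ too. Indeed,
$$\sqrt{(1+u(x))(1+u(y))}\le1+v(x)v(y)+|v(x)-v(y)|,$$
and $\mathsf C^*(a)\le C_K\min(a^2,|a|)$ for $|a|\le2K$. By dominated convergence,
$$\mathcal R^*(\bar u;\xi,\Xi)\le\mathcal R^*(u+\delta;\xi,\Xi)\to\mathcal R^*(u;\xi,\Xi).$$
Let $\delta\to0$ in (9) and take the supremum over $(\xi,\Xi)$. ∎

Applied to a constant sequence of systems, Proposition 5 shows that $\mathcal L$ is lower semicontinuous on $L^1$.

The functional $\mathcal L$ is also positively homogeneous and subadditive. Indeed, $\mathcal R^*$ is superadditive in $u$. The map $u\mapsto\mathcal E(\sqrt u)$ is subadditive by the triangle inequality in $\mathbb R^2$ and the formula
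$$\mathcal E(v)=\sup_{t>0}\frac1{2t}\iint(v(y)-v(x))^2P_t(x,dy)\,\pi(dx).$$
Consequently $\mathcal L$ satisfies Jensen's inequality, and $\mathfrak D$ is convex and additive over subintervals.

## 4. The Legendre transform of the dissipation

For $\Xi\in\mathcal Z$ put $L^\Xi=L+B$, where
$$Bf=\Xi\cdot\nabla f+bf,\qquad b=\tfrac12\operatorname{div}\Xi+\tfrac14|\Xi|^2.$$
Then $W=L^\Xi f/f+L^{-\Xi}g/g$.

**Lemma 6.** *The operator $L^\Xi$, on the domain of $L$, generates an analytic positivity-preserving semigroup $P_t^\Xi$ on $L^2$, and $e^{-t\|b\|_\infty}\le P^\Xi_t1\le e^{t\|b\|_\infty}$. Under Mosco convergence, (G1) and (G2), $f_n\to f$ implies $P_t^{n,\Xi}f_n\to P_t^\Xi f$.*

*Proof.* We have $\|Bf\|_2\le C(\mathcal E(f)^{1/2}+\|f\|_2)$. So $B$ has $L$-bound zero, which gives analyticity.

The associated form $\mathfrak a$ satisfies $\mathfrak a(f^+,f^-)=\mathcal E(f^+,f^-)\le0$, because $f^-\nabla f^+=0$. This is the Beurling–Deny criterion for positivity [Ou, Theorem 2.6]. The bounds follow from $|\partial_tP_t^\Xi1|=|P_t^\Xi b|\le\|b\|_\infty P_t^\Xi1$.

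For convergence, use the Dyson series
$$P_t^\Xi=\sum_{N\ge0}\int_{s_0+\dots+s_N=t}P_{s_0}BP_{s_1}\cdots BP_{s_N}\,ds.$$
We have $\|B_nP_s^n\|\le Cs^{-1/2}$ for $s\le t$, uniformly in $n$. So the $N$-th term has norm at most $(C'\sqrt t)^N/(N/2)!$. By (G1), $B_nP_s^nf_n\to BP_sf$ whenever $s>0$ and $f_n\to f$. Dominated convergence, applied to pairings with continuous functions and to squared norms, finishes the proof. ∎

**Lemma 7.** *Let $\Xi\in\mathcal Z$. On $[t_0,t_1]$ put $f_t=P^\Xi_{t_1-t}f_{t_1}$ and $g_t=P^{-\Xi}_{t-t_0}g_{t_0}$, where the data are bounded and have positive lower bounds. Let $\xi_t=\log(f_t/g_t)$. Then every curve satisfies*
$$\mathfrak D_{[t_0,t_1]}(u,J)\ge\Big[\int u_t\xi_t\,d\pi\Big]_{t_0}^{t_1}+\int_{t_0}^{t_1}\!\!\int J\cdot\Xi\,d\pi\,dt.\tag{10}$$
*The density $fg$ has constant mass. If this mass is one, equality holds for $u=fg$ and $J=u(\nabla\xi+\Xi)$.*

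*Proof of the inequality.* First replace $f_{t_1}$ by $\int\vartheta(s)P_s^\Xi f_{t_1}\,ds$, where $\vartheta\in C_c^\infty(0,\eta)$ is a probability density. Regularise $g_{t_0}$ in the same way. Then $(f_t,g_t,\Xi)$ is admissible for all $t$, the map $t\mapsto\xi_t$ is smooth into $L^\infty$, and $W_t=-\partial_t\xi_t$.

The function $\psi(t)=\int u_t\,\partial_t\xi_t\,d\pi$ is bounded and measurable. For $I=[s,t]$, inequality (7) with $(f_t,g_t,\Xi)$ gives
$$\mathcal L\Big(\int_Iu,u_t-u_s,\int_IJ\Big)\ge\Big[\int u\xi\,d\pi\Big]_s^t+\int_I\!\int J\cdot\Xi\,d\pi+\int_I\psi-|I|\psi(s)-C|I|^2.$$
Sum this over the partition induced by a uniform grid, and average over the offset of the grid. The averaged Riemann sums of $\psi$ differ from $\int_{t_0}^{t_1}\psi$ by a constant times the mesh at most. Letting the mesh tend to $0$ gives (10) for the regularised data.

As $\eta\to0$, the endpoint values of $\xi$ converge boundedly in measure. This gives (10) in general.

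*Proof of equality.* On $(t_0,t_1)$ the triple $(f_t,g_t,\Xi)$ is admissible. The functions $u=fg$ and $\xi$ are $C^1$ into $L^2$, and
$$\partial_tu=fLg-gLf-\Xi\cdot\nabla u-u\operatorname{div}\Xi.$$
For $\zeta\in\mathcal D_b$ we have $\int\zeta(fLg-gLf)\,d\pi=\mathcal E(f,g\zeta)-\mathcal E(g,f\zeta)$. Expanding this and using (G2) gives
$$\int\zeta\,\partial_tu\,d\pi=\int u\,d\Gamma(\xi,\zeta)+\int u\,\Xi\cdot\nabla\zeta\,d\pi+\tfrac12\iint\big(f(y)g(x)-f(x)g(y)\big)(\zeta(y)-\zeta(x))\,dk.$$
Taking $\zeta=1$ shows that mass is conserved.

Next,
$$f(y)g(x)-f(x)g(y)=\sqrt{u(x)u(y)}\,(\mathsf C^*)'(\xi(y)-\xi(x)).$$
So $(\partial_tu,J)$ is the derivative of the convex functional $\mathcal R^*(u;\cdot,\cdot)$ at $(\xi,\Xi)$. The supremum in (1) is therefore attained there. By the equality in (5),
$$\mathcal L(u,\partial_tu,J)=\int(\xi\,\partial_tu+J\cdot\Xi-uW)\,d\pi=\frac d{dt}\int u\xi\,d\pi+\int J\cdot\Xi\,d\pi.$$

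By Jensen's inequality, the term of (2) belonging to $I\subset(t_0,t_1)$ is at most the integral of this expression over $I$. The functions $u$ and $\xi$ are continuous into $L^2$ up to the endpoints. The field $J$ is integrable, since $\|J_t\|_2\le C(t-t_0)^{-1/2}+C(t_1-t)^{-1/2}$. Lower semicontinuity of $\mathcal L$ therefore extends the bound to every $I\subset[t_0,t_1]$. Summing gives equality in (10). ∎

Take $\Xi=0$, $g=1$ and $f_{t_1}=e^\phi$ in (10). By (4),
$$\int u_{t_0}\log P_{t_1-t_0}e^\phi\,d\pi\le\operatorname{Ent}(u_{t_0})+\log\int e^\phi d\pi.$$
The supremum over $\phi$ gives the first inequality below. Exchanging the roles of $f$ and $g$ gives the second:
$$\operatorname{Ent}(u_{t_1})\le\operatorname{Ent}(u_{t_0})+\mathfrak D_{[t_0,t_1]},\qquad\operatorname{Ent}(u_{t_0})\le\operatorname{Ent}(u_{t_1})+\mathfrak D_{[t_0,t_1]}.\tag{11}$$
Thus the energy–dissipation functional of every system is nonnegative.

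A *control* $\mathbf c$ consists of times $0=t_0<\dots<t_N=T$, functions $\phi_0,\dots,\phi_N\in C(X)$ and fields $\Xi_1,\dots,\Xi_N\in\mathcal Z$. Define
$$\langle\mathbf c,(u,J)\rangle=\sum_{i=0}^N\int\phi_iu_{t_i}\,d\pi+\frac12\sum_{i=1}^N\int_{t_{i-1}}^{t_i}\!\int J\cdot\Xi_i\,d\pi\,dt,$$
$$\Lambda(\mathbf c)=\log\int e^{\phi_0}P^{\Xi_1}_{t_1-t_0}\Big(e^{\phi_1}\cdots P^{\Xi_N}_{t_N-t_{N-1}}e^{\phi_N}\Big)d\pi,$$
$$\mathfrak G(u,J)=\tfrac12\big[\operatorname{Ent}(u_0)+\operatorname{Ent}(u_T)+\mathfrak D(u,J)\big].$$

**Proposition 8.** $\ \Lambda(\mathbf c)=\max_{(u,J)}\{\langle\mathbf c,(u,J)\rangle-\mathfrak G(u,J)\}$.

*Proof.* On each interval let $f$ and $g$ evolve as in Lemma 7, with field $\Xi_i$. Impose
$$f_{T-}=e^{\phi_N},\quad f_{t_i-}=e^{\phi_i}f_{t_i+},\qquad g_{0+}=e^{\phi_0-\Lambda(\mathbf c)},\quad g_{t_i+}=e^{\phi_i}g_{t_i-}\qquad(0<i<N).$$
Then $u^{\mathbf c}=fg$ has no jumps and has mass one. Moreover,
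$$\xi_{t_i-}-\xi_{t_i+}=2\phi_i,\qquad\xi_{T-}=2\phi_N-\log u_T^{\mathbf c},\qquad-\xi_{0+}=2\phi_0-2\Lambda(\mathbf c)-\log u_0^{\mathbf c}.$$
Summing (10) over the intervals gives
$$\mathfrak D(u,J)\ge2\langle\mathbf c,(u,J)\rangle-2\Lambda(\mathbf c)-\int u_0\log u_0^{\mathbf c}\,d\pi-\int u_T\log u_T^{\mathbf c}\,d\pi,$$
with equality for $u^{\mathbf c}$ and its flux. Finally, $\int u_t\log u_t^{\mathbf c}\,d\pi\le\operatorname{Ent}(u_t)$ by (4), again with equality for $u=u^{\mathbf c}$. ∎

## 5. Proof of Theorem 1

**Lemma 9.** *Assume Mosco convergence. Let $u_t^n$ be probability densities with entropy bounded uniformly in $n$ and $t$. Suppose that for all $n$ and $s<t$ there are $w\ge0$ and $J$ with*
$$\int w\,d\pi_n\le C(t-s),\qquad\mathcal L_n(w,u^n_t-u^n_s,J)\le C.$$
*Then a subsequence of $u^n_t\pi_n$ converges, uniformly in $t$, to a narrowly continuous curve $u_t\pi$.*

*Proof.* Fix $\phi\in C(X)$ and $N\ge1$, and put $f_n=G^n_\lambda e^{N\phi}$. The functions $\log f_n-N\phi$ are bounded by $2N\|\phi\|_\infty$, and
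$$\lim_{\lambda\to\infty}\lim_{n\to\infty}\|\log f_n-N\phi\|_2=0.$$
By uniform integrability we can fix $\lambda$ so that $\int u_t^n|\log f_n-N\phi|\,d\pi_n\le1$ for all $t$ and all large $n$.

The functions $L_nf_n/f_n$ are uniformly bounded. So (7), applied with $(f_n,1,0)$, gives for large $n$
$$\int\phi\,(u_t^n-u_s^n)\,d\pi_n\le\frac{C+2}N+C_{N,\phi}(t-s).$$
The same holds for $-\phi$. Hence the curves are asymptotically equicontinuous, and the Arzelà–Ascoli argument applies. The limit has densities by the entropy bound. ∎

**Proof of (i).** By (11), the entropies are bounded at all times, so Lemma 9 applies with $w=\int_s^tu^n$.

Taking $\xi=0$ in (1) gives $\mathcal L(u,\sigma,J)\ge\frac12\int|J|^2/u\,d\pi$. Fatou's lemma along partitions of vanishing mesh then gives
$$\int_0^T\!\!\int\frac{|J^n|^2}{u^n}\,d\pi_n\,dt\le2\mathfrak D_n(u^n,J^n).$$
By Cauchy–Schwarz and the entropy bound, $J^n$ is uniformly integrable for $dt\otimes\pi_n$. So a subsequence converges.

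**Proof of (ii).** We may assume that $\mathfrak D_n(u^n,J^n)$ is bounded, so that $J^n$ is uniformly integrable. For each interval $I$, the three arguments of $\mathcal L_n$ in (2) then converge weakly. Apply Proposition 5 to each interval of a partition, and take the supremum over partitions.

**Proof of (iii).** By (11), $\mathfrak G(u,J)<\infty$. By Lemma 9 for a constant sequence, $u_t\pi$ is narrowly continuous.

Fix countable uniformly dense subsets of $C(X)$ and of $\mathcal Z$. Enumerate as $\mathbf c_1,\mathbf c_2,\dots$ the controls consisting of either one such $\phi$ at one time in $T\mathbb Q$, or one such $\Xi$ on one interval with endpoints in $T\mathbb Q$. The *moments* $\langle\mathbf c_i,\cdot\rangle$ determine a narrowly continuous curve and its flux.

Fix $q$ and write $\mathbf c_1,\dots,\mathbf c_q$ on a common partition. Let $\alpha\in\mathbb R^q$ be the first $q$ moments of $(u,J)$. Let $\Psi_n(\beta)$ be the infimum of $\mathfrak G_n$ over curves whose first $q$ moments are $\beta$.

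The function $\Psi_n$ is convex, and it is bounded below by $-\log\pi_n(X)$. By Proposition 8, its conjugate is $\Psi_n^*(a)=\Lambda_n(\sum a_i\mathbf c_i)$. Fenchel duality gives
$$\inf_\beta\{\Psi_n(\beta)+q|\beta-\alpha|\}=\max_{|a|\le q}\Big\{a\cdot\alpha-\Lambda_n\Big(\sum a_i\mathbf c_i\Big)\Big\}.$$

By Lemma 6, $\Lambda_n\to\Lambda$ pointwise. As functions of $a$ these are finite and convex, so the convergence is locally uniform. By Proposition 8 for the limit system, the limit of the right side is at most $\mathfrak G(u,J)$.

Near-minimisers therefore satisfy $\limsup\mathfrak G_n\le\mathfrak G(u,J)$. Asymptotically their first $q$ moments lie within $C/q$ of $\alpha$, with $C$ independent of $q$.

A diagonal argument gives curves $(u^n,J^n)$ with $\limsup\mathfrak G_n(u^n,J^n)\le\mathfrak G(u,J)$, all of whose moments converge to those of $(u,J)$. By (i) they converge to $(u,J)$. Each of the three terms of $\mathfrak G_n$ satisfies the liminf inequality, so each converges.

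**Proof of the converse.** Fix a control $\mathbf c$. A recovery sequence for $u^{\mathbf c}$ and Proposition 8 give $\liminf\Lambda_n(\mathbf c)\ge\Lambda(\mathbf c)$.

For the opposite inequality, let $u^n$ be the maximiser constructed in Proposition 8 for the $n$-th system. These curves are uniformly bounded. Since $\|L_nP_t^n\|\le1/t$, they are equi-Lipschitz into $L^1(\pi_n)$ on compact time intervals avoiding the $t_i$. So every subsequence has a further subsequence that converges at every time to a curve $u$. Along it, by (ii) and lower semicontinuity of entropy,
$$\limsup\Lambda_n(\mathbf c)\le\langle\mathbf c,u\rangle-\mathfrak G(u)\le\Lambda(\mathbf c).$$

Thus $\Lambda_n(\mathbf c)\to\Lambda(\mathbf c)$. Choosing the times $0<t<T$ and $\phi_2=0$ gives
$$\int\phi\,P_t^n\psi\,d\pi_n\to\int\phi\,P_t\psi\,d\pi$$
for positive $\phi,\psi\in C(X)$, and hence for all continuous $\phi,\psi$.

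Since $\|P_t^n\psi\|_2^2=\int\psi P^n_{2t}\psi\,d\pi_n$, we get $P_t^n\psi\to P_t\psi$ strongly for $t<T/2$. Contractivity extends this to all strongly convergent data, and the semigroup property extends it to all $t$. By [KS], this is Mosco convergence. ∎

## 6. Identification with the flux formulation

For a box system, $\ell$ is positively homogeneous, subadditive and lower semicontinuous on $L^1$.

If $u$ ranges over a uniformly integrable set and $\ell(u,j)$ is bounded, then $j$ is uniformly integrable. For $j^x$ and $j^y$ this follows from Cauchy–Schwarz. For $r$ it follows from $N|r|\le\mathsf C(r|a)+a\,\mathsf C^*(N)$. The same argument applies to time integrals of $\ell$.

**Lemma 10.** *For a box system, with the convention $\min\emptyset=\infty$,*
$$\mathcal L(u,\sigma,J)=\min\Big\{\ell(u,j):\ j^x=pJ,\ \ \langle j,d\xi\rangle=\int\sigma\xi\,d\pi\ \text{ for all }\xi\in C^1\Big\}.$$

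*Proof.* We may assume $v=\sqrt u\in\mathcal D$.

*The inequality $\ge$.* A flux $j$ defines the functional
$$\beta_j(\xi,\Xi)=\langle j,d\xi\rangle+\sum_i\int j_i^x\cdot\Xi_i\,dz$$
on $C^1\times L^\infty$. Let $\Psi(\beta)=\inf\{\ell(u,j):\beta_j=\beta\}$.

The sublevel sets of $\ell(u,\cdot)$ are weakly compact in $L^1$. Hence this infimum is attained when finite, and $\Psi$ is convex and weak* lower semicontinuous. Pointwise maximisation gives $\Psi^*=\mathcal R^*(u;\cdot,\cdot)-2\mathcal E(v)$. By the Fenchel–Moreau theorem, the minimum equals (1) with $\xi$ restricted to $C^1$. It is therefore at most $\mathcal L$.

*The inequality $\le$.* Let $j$ satisfy the constraints, with $\ell(u,j)<\infty$. By Young's inequality it suffices to extend the identity $\langle j,d\xi\rangle=\int\sigma\xi\,d\pi$ to all $\xi\in H^1\cap L^\infty$ with $v\nabla_z\xi\in L^2$.

Fix $i\in\Sigma$, drop it from the notation, and put $b=(j^x,j^y)$. The constraint provides $\varsigma\in L^1(Q)$ with $\int b\cdot\nabla_z\xi=\int\varsigma\xi$ for all $\xi\in C^1(Q)$.

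Reflect $u$, $\varsigma$ and $b$ across the faces of $Q$, with the normal component of $b$ odd, and mollify with a radial kernel at scale $\eta$. Put $v_\eta=\sqrt{u_\eta+\eta}$. Jensen's inequality bounds $\nabla_zv_\eta$ and $b_\eta/v_\eta$ in $L^2$, uniformly in $\eta$. Integration by parts then gives
$$\Big|\int\chi_\delta(v_\eta)(\varsigma_\eta\xi-b_\eta\cdot\nabla_z\xi)\Big|=\Big|\int\xi\,\chi_\delta'(v_\eta)\nabla_zv_\eta\cdot b_\eta\Big|\le C\delta.$$

The fields $\chi_\delta(v_\eta)b_\eta$ are bounded in $L^2$ and converge almost everywhere, hence weakly. So the bound persists at $\eta=0$. Since $b\cdot\nabla_z\xi\in L^1$, letting $\delta\to0$ gives the identity. ∎

Now consider the systems (3). The Kron reduction is obtained by eliminating the nonterminal vertices $o$ one at a time. Minimising over $g_o$ gives the classical star–mesh rule
$$c_{il}\mapsto c_{il}+\frac{c_{io}c_{ol}}{\sum_{i'}c_{oi'}},$$
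and an isolated vertex is simply deleted. If two families of conductances agree up to factors $e^{\pm\delta}$, then after one step they agree up to factors $e^{\pm3\delta}$.

With $\kappa=3^{|V\setminus S|}$ we thus have $0\le\hat c^F\le e^{\kappa\|F-F'\|_\infty}\hat c^{F'}$. In particular, $\hat c^{F(x,\cdot)}$ is continuous in $x$.

For $\lambda\ge1$, the inequality $\mathsf C^*(\lambda\xi)\ge\lambda^2\mathsf C^*(\xi)$ gives $\mathsf C(r|a)\le\lambda\,\mathsf C(r|\lambda a)$. Also $\mathsf C(r|a)$ is nonincreasing in $a$. Therefore
$$\ell_\varepsilon^F(w,j)\le e^{\kappa\|F-F'\|_\infty}\,\ell_\varepsilon^{F'}(w,j)\qquad\text{for all }\varepsilon\ge0.\tag{12}$$

**Lemma 11.** *Fix $\varepsilon\ge0$. Let $t\mapsto F_t\in C(X)$ be continuous, let $\rho_t=w_t\pi_\varepsilon^{F_t}$ be a narrowly continuous curve of probability measures, and let $j^x$ be integrable. Suppose that along a sequence of partitions with vanishing mesh there are fluxes $j_I$, $I=[s,t]$, with*
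$$j_I^x=\int_Ij^x,\qquad\langle j_I,d\xi\rangle=\int\xi\,d(\rho_t-\rho_s)\ \ (\xi\in C^1),\qquad\limsup\sum_I\ell_\varepsilon^{F_s}\Big(\int_Iw,j_I\Big)\le K<\infty.$$
*Then $j^x$ extends to a flux $j$ with $(\rho,j)\in\mathrm{CE}$ and $\int_0^T\ell^{F_t}_\varepsilon(w_t,j_t)\,dt\le K$.*

*Proof.* Define $\tilde w=|I|^{-1}\int_Iw$ and $\tilde\jmath=j_I/|I|$ on each interval $I$. By homogeneity and (12),
$$\limsup\int_0^T\ell^{F_t}_\varepsilon(\tilde w,\tilde\jmath)\,dt\le K.$$
Since $\tilde w\to w$ in $L^1$, the fluxes $\tilde\jmath$ are uniformly integrable. Let $j$ be a weak limit point. Its $x$-component is $j^x$, and $(\rho,j)\in\mathrm{CE}$ by continuity of $\rho$.

The integral functional is convex and, by Fatou's lemma, strongly lower semicontinuous. So it is weakly lower semicontinuous, which gives the bound. ∎

For a potential tilt $F$, write $\mathfrak D^F_\varepsilon$ for the functional (2) of the system (3), and $p^F_\varepsilon$ for the density of $\pi_\varepsilon^F$. Every curve with finite initial entropy satisfies
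$$\mathfrak D_\varepsilon^F(u,J)=\min\{\mathbb D_\varepsilon(\rho,j):\ \rho=u\pi_\varepsilon^F,\ (\rho,j)\in\mathrm{CE},\ j^x=p_\varepsilon^FJ\}.\tag{13}$$
The inequality $\le$ follows from Lemma 10 and Jensen's inequality for $\ell$. If the left side is finite, the curve is narrowly continuous by (11) and Lemma 9. Lemmas 10 and 11 then give $\ge$ and show that the minimum is attained.

## 7. Proof of Theorem 2

**Proposition 12.** *For each $F\in C(X)$, the forms $\mathcal E_\varepsilon^F$ converge to $\mathcal E_0^F$ in the sense of Mosco, and (G1) and (G2) hold.*

*Proof.* For (G2), take the fields $\Xi=e^F\zeta$, where $\zeta$ is $C^1$ and vanishes on $\partial\Omega\times Y$. Then $\operatorname{div}\Xi=e^F\operatorname{div}_x\zeta$.

We reduce the rest to two statements about the $y$-variable. We abbreviate $F(x,\cdot)$ to $F$. All $o(1)$ terms are uniform in $x$, $f$ and $g$.

**(A)** There are linear functionals $f\mapsto\bar f_i$, $i\in V$, and disjoint neighbourhoods $B_i$ of the points $i\in S$, such that
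$$\mathcal N^F(\bar f)\le(1+o(1))\,q_\varepsilon^F(f),\qquad\int_{B_i}|f-\bar f_i|^2d\mu_\varepsilon\le o(1)\,q_\varepsilon^F(f)\quad(i\in S).$$

**(B)** There are uniformly bounded functions $\psi_i^\varepsilon$, $i\in V$, equal to $\delta_{il}$ on a fixed neighbourhood of each $l\in S$, such that
$$q_\varepsilon^F\Big(\sum_ig_i\psi_i^\varepsilon\Big)\le\mathcal N^F(g)+o(1)|g|^2.$$

*Step 1: (A) and (B) suffice.* Let $f_\varepsilon\rightharpoonup f$ with bounded $L^2$ norms and energies. By the second estimate in (A), $\bar f_{\varepsilon,i}\to f(\cdot,i)$ weakly in $L^2(\Omega)$ for $i\in S$. The first estimate, the bound $q_0^F(g|_S)\le\mathcal N^F(g)$ and convexity give the liminf inequality for the second term of (3).

Integration by parts against $\mathcal Z$ shows that $f\in H^1(\Omega)^S$ and $\nabla_xf_\varepsilon\rightharpoonup\nabla_xf$. This gives the liminf inequality for the first term. If the total energies converge, each of the two terms must converge, which proves (G1).

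For smooth $g:\Omega\to\mathbb R^V$, the functions $\sum_ig_i(x)\psi_i^\varepsilon(y)$ converge strongly to $g|_S$. By (B), the limsup of their energies is at most
$$\int|\nabla_x(g|_S)|^2d\pi_0^F+\int_\Omega\mathcal N^F(g)\,dx.$$
Given $f\in H^1(\Omega)^S$, approximate a minimising extension of $f$ by smooth $g$, in $H^1$ on $S$ and in $L^2$ on $V\setminus S$. A diagonal argument gives the recovery sequence.

In case (N), statements (A) and (B) hold with $\bar f_i=f_i$, $B_i=\{i\}$ and $\psi_i^\varepsilon=1_{\{i\}}$. It remains to treat (K).

*Step 2: geometry near a saddle $s$.* In orthonormal coordinates $z=(z_1,z')$ on $Y$ centred at $s$,
$$H-h=\tfrac12(-\lambda z_1^2+z'\cdot Az')+o(|z|^2),\qquad\partial_1H=-\lambda z_1+o(|z|),$$
where $\lambda=\lambda_s$ and $A$ is positive definite. The saddle contributes $c_s=\theta e^{-F(s)}\sqrt{\lambda/\det A}$ to the conductance.

Choose small disjoint cylinders $C_s=\{|z_1|\le\varrho_0,\ |z'|\le4\varrho\}$ with $\varrho\ll\varrho_0$. Their caps $\{z_1=\pm\varrho_0\}$ lie in $\{H<h\}$, and hence in components $Y_{s^\pm}$.

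In $C_s$, the condition $H\le h$ forces $|z_1|\ge c|z|$. In this double cone, $H$ strictly decreases as $|z_1|$ increases. So a point of $C_s\cap\{H\le h\}$ with $\pm z_1>0$ lies in $\overline{Y_{s^\pm}}$, and it lies in $Y_{s^\pm}$ if $H<h$ there. Thus $s^+$ and $s^-$ are exactly the two components adjacent to $s$, and
$$\mathcal N^F(g)=\sum_sc_s(g_{s^+}-g_{s^-})^2.$$

*Step 3: proof of (A).* Let $B_i\Subset Y_i\cap\operatorname{int}Y$ be a ball, centred at the minimum if $i\in S$. Let $\bar f_i$ be the Lebesgue mean of $f$ over $B_i$.

Given a small $\eta>0$, shrink the cylinders so that on $C_s$
$$H-h\le\tfrac12\big(-(\lambda-\eta)z_1^2+z'\cdot(A+\eta)z'\big),\qquad F\le F(s)+\eta.$$
Choose a smooth connected open set $O_i\Subset Y_i\cap\operatorname{int}Y$ containing $B_i$ and all the caps in $Y_i$. On $O_i$, the weight $\tau_\varepsilon Z_\varepsilon^{-1}e^{-H/\varepsilon}$ exceeds $e^{c/\varepsilon}$ for small $\varepsilon$. The Poincaré and trace inequalities give
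$$\|f-\bar f_i\|^2_{L^2(B_i)}+\|f-\bar f_i\|^2_{L^2(\text{caps in }Y_i)}\le Ce^{-c/\varepsilon}q_\varepsilon^F(f).\tag{14}$$
Since $Z_\varepsilon^{-1}=O(\varepsilon^{-m/2})$, this proves the second estimate in (A).

By Cauchy–Schwarz along lines parallel to the $z_1$-axis, the contribution of $C_s$ to $q_\varepsilon^F(f)$ is at least
$$(1-o(1))\,\theta e^{-F(s)-\eta}\sqrt{\lambda-\eta}\int_{|z'|\le4\varrho}\big(f(\varrho_0,z')-f(-\varrho_0,z')\big)^2\,\mathsf g_\varepsilon^{1-m}e^{-z'\cdot(A+\eta)z'/2\varepsilon}dz'.$$
The Gaussian weight is bounded by a power of $1/\varepsilon$, and its mass tends to $\det(A+\eta)^{-1/2}$. By (14) and the triangle inequality, we may replace the two traces by $\bar f_{s^\pm}$ at a cost $o(1)\,q_\varepsilon^F(f)$. Sum over $s$, let $\varepsilon\to0$, and then let $\eta\to0$.

*Step 4: proof of (B).* The compact sets $K_i=\overline{Y_i}\setminus\bigcup_sB(s,\varrho)$ are disjoint. Choose smooth $\beta_i$ equal to $\delta_{il}$ near $K_l$. Choose $\zeta_s\in C_c^\infty(B(s,4\varrho))$ equal to $1$ on $B(s,2\varrho)$.

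With $\Phi$ the standard normal distribution function, put
$$\bar\psi=\sum_ig_i\beta_i,\qquad\psi_s=g_{s^-}+(g_{s^+}-g_{s^-})\Phi\big(z_1\sqrt{\lambda/\varepsilon}\big),\qquad\psi=\bar\psi+\sum_s\zeta_s(\psi_s-\bar\psi).$$
The function $\psi$ is linear in $g$, which defines the $\psi_i^\varepsilon$.

On $C_s$ we have $\lambda z_1^2+H-h\ge c|z|^2$. On $B(s,2\varrho)$,
$$|\nabla\psi|^2=(g_{s^+}-g_{s^-})^2\lambda\,\mathsf g_\varepsilon^{-2}e^{-\lambda z_1^2/\varepsilon}.$$
By Laplace's method, this ball contributes $(c_s+o(1))(g_{s^+}-g_{s^-})^2$ to $q_\varepsilon^F(\psi)$.

By Step 2, the set $\{H\le h\}\setminus\bigcup_sB(s,2\varrho)$ has an open neighbourhood $U$ on which $\nabla\bar\psi=0$, and such that $\bar\psi=g_{s^\pm}$ on $U\cap\operatorname{supp}\zeta_s$ according to the sign of $z_1$. On $U\cap\operatorname{supp}\zeta_s$ we therefore have
$$|\nabla\psi|^2\le C|g|^2\varepsilon^{-1}e^{-\lambda z_1^2/\varepsilon},$$
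while $\nabla\psi=0$ on the rest of $U$. So the part of $U$ outside the balls $B(s,2\varrho)$ contributes an exponentially small multiple of $|g|^2$.

The same is true of the remainder of $Y$, where $H\ge h+c$ and $|\nabla\psi|^2\le C|g|^2/\varepsilon$. This proves (B). ∎

**Proof of Theorem 2(a).** Put $F_t^\varepsilon=F_\varepsilon(\rho_t^\varepsilon)$. These functions are uniformly bounded for small $\varepsilon$, by the definition of a tilt and compactness of $\mathcal P(X)$.

By Lemma 10, Jensen's inequality and (12), Lemma 9 applies to the untilted systems with $w=\int_s^tw^\varepsilon$. Hence $\rho^\varepsilon_t\to\rho_t$ uniformly in $t$ along a subsequence. As in the proof of Theorem 1(i), the densities of $j^{\varepsilon,x}$ with respect to $dt\otimes\pi_\varepsilon$ are uniformly integrable, so a subsequence converges.

If $t_\varepsilon\to t$, then $\rho^\varepsilon_{t_\varepsilon}\to\rho_t$, and so $F^\varepsilon_{t_\varepsilon}\to F_t:=F_0(\rho_t)$. It follows that $t\mapsto F_t$ is continuous and that $F_t^\varepsilon\to F_t$ uniformly in $t$.

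Take a partition with $\|F_{t'}-F_s\|_\infty<\delta$ for all $t'$ in each of its intervals $I=[s,t]$. For small $\varepsilon$, inequality (12), Jensen's inequality and Lemma 10 give
$$e^{\kappa\delta}\,\mathbb D_\varepsilon(\rho^\varepsilon,j^\varepsilon)\ge\sum_I\mathcal L_\varepsilon^{F_s}\Big(\int_Iw^\varepsilon,\ \frac{d(\rho_t^\varepsilon-\rho_s^\varepsilon)}{d\pi_\varepsilon^{F_s}},\ \frac1{p_\varepsilon^{F_s}}\int_Ij^{\varepsilon,x}\Big).$$
All three arguments converge weakly. Apply Propositions 5 and 12 with the fixed tilt $F_s$ on each interval, and then Lemma 10 to the limit system. This produces fluxes $j_I$ that satisfy the constraints of Lemma 11 and
$$\sum_I\ell_0^{F_s}\Big(\int_Iw,j_I\Big)\le e^{\kappa\delta}\liminf\mathbb D_\varepsilon(\rho^\varepsilon,j^\varepsilon).$$
Let the mesh and $\delta$ tend to $0$, and apply Lemma 11.

**Proof of Theorem 2(b).** The entropies of $\rho$ relative to $\pi_\varepsilon^F$ and to $\pi_\varepsilon$ differ by the bounded, narrowly continuous term $\int F\,d\rho$. The first assertion follows from (11) and (13). The second follows from Theorem 1(iii), Proposition 12, and (13) applied both for $\varepsilon>0$ and for $\varepsilon=0$. ∎

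## References

- [AMPSV] S. Arnrich, A. Mielke, M. A. Peletier, G. Savaré, M. Veneroni, Passing to the limit in a Wasserstein gradient flow: from diffusion to reaction, *Calc. Var. PDE* 44 (2012), 419–454.
- [BEGK] A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, Metastability in reversible diffusion processes I, *J. Eur. Math. Soc.* 6 (2004), 399–424.
- [ET] L. C. Evans, P. R. Tabrizian, Asymptotics for scaled Kramers–Smoluchowski equations, *SIAM J. Math. Anal.* 48 (2016), 2944–2961.
- [FM] T. Frenzel, A. Mielke, From diffusion to transmission via EDP-convergence: a paradigmatic multiscale limit, arXiv:2607.11478.
- [FMP] D. Forkert, J. Maas, L. Portinale, Evolutionary Γ-convergence of entropic gradient flow structures for Fokker–Planck equations in multiple dimensions, arXiv:2008.10962.
- [FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
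- [HPS] G. Heinze, M. Peletier, A. Schlichting, Entropic gradient flow structure of the Dirichlet-to-Neumann evolution via multidimensional boundary cell problems, arXiv:2611.37117.
- [Kr] R. C. Kraaij, Gamma convergence on path-spaces via convergence of viscosity solutions of Hamilton–Jacobi equations, arXiv:1905.08785.
- [KS] K. Kuwae, T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, *Comm. Anal. Geom.* 11 (2003), 599–673.
- [Lé] C. Léonard, A survey of the Schrödinger problem and some of its connections with optimal transport, *Discrete Contin. Dyn. Syst.* 34 (2014), 1533–1574.
- [LLM] C. Landim, J. Lee, M. Mariani, The Gamma expansion of the level two large deviation rate functional for reversible diffusion processes, arXiv:2509.13222.
- [LMPR] M. Liero, A. Mielke, M. A. Peletier, D. R. M. Renger, On microscopic origins of generalized gradient structures, *Discrete Contin. Dyn. Syst. Ser. S* 10 (2017), 1–35.
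- [Mi] A. Mielke, Non-equilibrium steady states as saddle points and EDP-convergence for slow-fast gradient systems, arXiv:2303.07175.
- [Ou] E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.
- [PS] M. A. Peletier, A. Schlichting, Cosh gradient systems and tilting, *Nonlinear Anal.* 231 (2023), 113094; arXiv:2203.05435.
- [ST] I. Seo, P. Tabrizian, Asymptotics for scaled Kramers–Smoluchowski equations in several dimensions with general potentials, *Calc. Var. PDE* 59 (2020); arXiv:1808.09108.
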